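\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\title{\bf A short proof of the logarithmic stability estimate\\ for degenerate Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\D{\tilde{\mathcal{D}}_\delta}
\def\L{\mathcal{L}}
\def\d{\textup{d}}
\def\eps{\varepsilon}
\def\div{\textup{div}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
We give a short proof of the quantitative stability estimate of Li and Luo for degenerate Fokker--Planck equations with Sobolev coefficients. The transport cost between the mollified solutions is absolutely continuous in time, and we bound its derivative by coupling a single Euler step. The argument needs no superposition principle, no martingale problem and no stochastic calculus.
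\end{abstract}

\section{Introduction}

Let $T>0$, and write $\mathcal P(\R^d)$ for the set of Borel probability measures on $\R^d$ and $\mathcal M_{d,m}$ for the set of $d\times m$ matrices. Given Borel maps $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\mathcal M_{d,m}$, put $a=\sigma\sigma^\ast$. This note concerns the Fokker--Planck equation
\begin{equation}\label{FPE}
\partial_t\mu_t+\div(b\mu_t)=\frac12\sum_{i,j}\partial_{ij}(a_{ij}\mu_t),
\end{equation}
with no ellipticity assumption on $a$. Set $\L_t\varphi=\<b_t,\nabla\varphi\>+\frac12{\rm Tr}(a_t\nabla^2\varphi)$, and let $\|\cdot\|$ be the Euclidean norm of matrices and tensors, so that $\|a\|\le\|\sigma\|^2\le\sqrt d\,\|a\|$. By a solution of \eqref{FPE} we mean a curve $(\mu_t)_{t\in[0,T]}$ in $\mathcal P(\R^d)$ such that
\begin{equation}\label{integrability}
\Lambda_t:=\int_{\R^d}\big(|b_t|+\|\sigma_t\|^2\big)\,\d\mu_t\quad\mbox{is integrable on }(0,T)
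\end{equation}
and
\begin{equation}\label{weak}
\int_{\R^d}f(0,\cdot)\,\d\mu_0+\int_0^T\!\!\int_{\R^d}(\partial_tf+\L_tf)\,\d\mu_t\d t=0\quad\mbox{for all }f\in C_c^{1,2}([0,T)\times\R^d).
\end{equation}
We keep two conventions of \cite{LiLuo}: the curve is taken in its narrowly continuous version, and $\mu_t$ has a density $u_t$ for a.e.\ $t$.

For $\sigma=0$, well-posedness with a Sobolev or BV drift goes back to DiPerna and Lions \cite{DL} and to Ambrosio \cite{Ambrosio}; for equations with diffusion see Figalli \cite{Figalli} and Le Bris and Lions \cite{LBL}. Crippa and De Lellis \cite{CDL} obtained quantitative estimates by controlling the logarithm of the distance between two flows with the maximal function of $\nabla b$. Seis \cite{Seis} proved the corresponding estimate for the continuity equation, in a transport distance with logarithmic cost. Li and Luo \cite{LiLuo} then treated \eqref{FPE} with variable, degenerate diffusion. Their main estimate is Theorem \ref{main} below.

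The proof in \cite{LiLuo} develops a uniqueness argument of R\"ockner and Zhang \cite{RZ}. Trevisan's superposition principle \cite{Trevisan}, which rests on approximation and compactness in path space, lifts each solution of \eqref{FPE} to a solution of a martingale problem. These are converted into weak solutions of stochastic differential equations, realized with a common Brownian motion by a construction of Yamada--Watanabe type, and compared by It\^o's formula. The recent work of Li and Mu \cite{LiMu} on rougher drifts follows the same route. An analytic proof of a related estimate, for constant diffusivity, is due to Navarro-Fern\'andez, Schlichting and Seis \cite{NSS}.

At a formal level there is a more direct way. If $(f^1,f^2)$ are optimal Kantorovich potentials for two solutions $\mu^1_t,\mu^2_t$, then the derivative of the transport cost should be
\begin{equation}\label{formal}
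\int_{\R^d}\L^1_tf^1\,\d\mu^1_t+\int_{\R^d}\L^2_tf^2\,\d\mu^2_t,
\end{equation}
which one would bound using the first and second order optimality conditions. Computations of this kind, for power costs, appear in Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK}, in Alfonsi, Corbetta and Jourdain \cite{ACJ}, and, for uniformly elliptic equations with Lipschitz coefficients, in Morange \cite{Morange}. They are the closest antecedents of our argument. Duality is also used by Natile, Peletier and Savar\'e \cite{NPS} for monotone drifts, and coupling methods for PDEs are surveyed by Fournier and Perthame \cite{FP}. In our setting, however, \eqref{formal} has no evident meaning, since the potentials need not be $C^2$ and the densities are not continuous.

We avoid this difficulty by convolving both solutions with a fixed kernel. In the dual problem the kernel falls on the test functions and bounds their derivatives uniformly. Against such functions, $\mu_{t+h}$ agrees up to $o(h)$ with one Euler step started from $\mu_t$. It therefore suffices to couple two Euler steps through the same Gaussian vector, and Jensen's inequality bounds the resulting cost. The coupling is chosen anew at each time, so no stochastic process is constructed. The two devices are familiar separately. Synchronous coupling is classical. Convolution of the solution is a step in the proofs of the superposition principle \cite{Figalli,Trevisan}, where the kernel \eqref{posterior} below also occurs, and transport costs between convolved measures are studied in \cite{GG}.

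In Section 2 we state the estimate and one application. Section 3 contains three lemmas, and Section 4 gives the proofs of the results of Section 2.

\section{Main result and an application}

For $\delta>0$ and $\mu^1,\mu^2\in\mathcal P(\R^d)$, set
\begin{equation}\label{cost}
c(z)=\log\Big(1+\frac{|z|^2}{\delta^2}\Big),\qquad
\D(\mu^1,\mu^2)=\inf_{\pi}\int_{\R^d\times\R^d}c(x-y)\,\d\pi(x,y)\in[0,\infty],
\end{equation}
where $\pi$ runs over the couplings of $\mu^1$ and $\mu^2$. We abbreviate $L^r(0,T;L^s(\R^d))$ to $L^r(L^s)$ whatever the target space, and similarly for Sobolev spaces.

\begin{theorem}[Li--Luo]\label{main}
Let $1<p\le\infty$ and $\frac1p+\frac1q=1$. For $i=1,2$, let $\mu^i_t=u^i_t\,\d x$ solve \eqref{FPE} with coefficients $b^i\in L^1(W^{1,p})$ and $\sigma^i\in L^2(W^{1,2p})$, and suppose that $u^i\in L^\infty(L^1\cap L^q)$. Then, for every $\delta>0$ and $t\in[0,T]$,
\begin{equation}\label{estimate}
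\begin{split}
\D(\mu^1_t,\mu^2_t)&\le\D(\mu^1_0,\mu^2_0)+2\|u^2\|_{L^\infty(L^q)}\Big(\frac1\delta\|b^1-b^2\|_{L^1(L^p)}+\frac1{\delta^2}\|\sigma^1-\sigma^2\|^2_{L^2(L^{2p})}\Big)\\
&\quad+C_{d,p}\Big(\sum_{i=1}^2\|u^i\|_{L^\infty(L^q)}\Big)\Big(\|\nabla b^1\|_{L^1(L^p)}+\|\nabla\sigma^1\|^2_{L^2(L^{2p})}\Big).
\end{split}
\end{equation}
The constant $C_{d,p}$ depends on $d$ and $p$ alone.
\end{theorem}

\begin{remark}
(1) This is \cite[Theorem 2.2]{LiLuo}, in the numbering of the arXiv version. There the initial data are also assumed to have a finite logarithmic moment. That assumption makes $\D(\mu^1_0,\mu^2_0)$ finite, and we shall not need it. The separate results of \cite{LiLuo} for $p=1$, for Osgood coefficients and for singular drifts are not discussed here.

(2) Beyond basic real analysis, the proof quotes three textbook theorems: Kantorovich duality, Lebesgue's differentiation theorem and the Hardy--Littlewood maximal inequality. Each is stated where it is used.
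\end{remark}

As in \cite{LiLuo}, uniqueness follows by letting $\delta\to0$.

\begin{corollary}\label{unique}
Let $p,q$ be as above, $b\in L^1(W^{1,p})$ and $\sigma\in L^2(W^{1,2p})$. Two solutions of \eqref{FPE} with densities in $L^\infty(L^1\cap L^q)$ and the same initial value coincide.
\end{corollary}

\section{Preparations}

We begin with the standard dual formula for $\D$. Let $\Phi$ be the set of pairs $(f^1,f^2)$ of bounded $\frac1\delta$-Lipschitz functions on $\R^d$ such that
\begin{equation}\label{constraint}
f^1(x)+f^2(y)\le c(x-y)\quad\mbox{for all }x,y\in\R^d.
\end{equation}

\begin{lemma}\label{lem-dual}
The infimum in \eqref{cost} is attained, and
$$\D(\mu^1,\mu^2)=\sup_{(f^1,f^2)\in\Phi}\ \sum_{i=1}^2\int_{\R^d}f^i\,\d\mu^i.$$
\end{lemma}

\begin{proof}
Kantorovich's theorem \cite[Theorem 1.3]{Villani} gives both assertions for any nonnegative lower semicontinuous cost, with the supremum taken over all bounded continuous pairs satisfying \eqref{constraint}. Given such a pair, replace $f^2$ by $y\mapsto\inf_x\{c(x-y)-f^1(x)\}$. This preserves \eqref{constraint}. The new function lies between $f^2$ and $-f^1$, and it is $\frac1\delta$-Lipschitz because $|\nabla c|\le\frac1\delta$. Then replace $f^1$ in the same way.
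\end{proof}

The next lemma is the only place where the equation is used. For $\varphi\in C^3_b(\R^d)$, write $[\varphi]=\max_{1\le k\le3}\sup_x\|\nabla^k\varphi(x)\|$.

\begin{lemma}\label{lem-Euler}
Let $(\mu_t)$ be a solution of \eqref{FPE}.
\begin{itemize}
\item[\rm(1)] For $0\le s\le t\le T$ and $\varphi\in C_b^3(\R^d)$, we have
$\big|\int\varphi\,\d\mu_t-\int\varphi\,\d\mu_s\big|\le[\varphi]\int_s^t\Lambda_r\,\d r$.
\item[\rm(2)] For a.e.\ $t\in(0,T)$ the following holds. If $X$ has law $\mu_t$ and $\xi$ is an independent standard Gaussian vector in $\R^m$, then for all $\varphi\in C_b^3(\R^d)$,
$$\Big|\int_{\R^d}\varphi\,\d\mu_{t+h}-\E\,\varphi\big(X+hb_t(X)+\sqrt h\,\sigma_t(X)\xi\big)\Big|\le[\varphi]\,o(h)\quad\mbox{as }h\downarrow0,$$
where $o(h)$ does not depend on $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{weak} and narrow continuity,
\begin{equation}\label{integrated}
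\int_{\R^d}\varphi\,\d\mu_t-\int_{\R^d}\varphi\,\d\mu_s=\int_s^t\!\!\int_{\R^d}\L_r\varphi\,\d\mu_r\d r
\end{equation}
for $\varphi\in C_c^2(\R^d)$. A cut-off and dominated convergence, using \eqref{integrability}, extend this to $\varphi\in C_b^2(\R^d)$. Assertion (1) follows.

Lebesgue's differentiation theorem \cite[Theorem II.2.9]{DU} says that a Bochner integrable function $J$ with values in a Banach space satisfies $\int_t^{t+h}\|J_r-J_t\|\,\d r=o(h)$ for a.e.\ $t$. By \eqref{integrability}, it applies to $r\mapsto b_ru_r$ and $r\mapsto a_ru_r$, with values in $L^1(\R^d)$. Fix such a point $t$ for both functions, with $\mu_t=u_t\,\d x$ and $\Lambda_t<\infty$. Then \eqref{integrated} gives
\begin{equation}\label{first-order}
\Big|\int_{\R^d}\varphi\,\d\mu_{t+h}-\int_{\R^d}(\varphi+h\L_t\varphi)\,\d\mu_t\Big|\le[\varphi]\,o(h).
\end{equation}
On the other hand, Taylor's formula from $x$ to $x+\zeta$, and then from $x+\zeta$ to $x+\zeta+v$, reads
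\begin{gather*}
\varphi(x+v+\zeta)=\varphi(x)+\<\nabla\varphi(x),v+\zeta\>+\tfrac12\<\nabla^2\varphi(x)\zeta,\zeta\>+R,\\
R=\int_0^1\!\big\<\nabla\varphi(x+\zeta+\theta v)-\nabla\varphi(x),v\big\>\,\d\theta
+\int_0^1\!(1-\theta)\big\<\big(\nabla^2\varphi(x+\theta\zeta)-\nabla^2\varphi(x)\big)\zeta,\zeta\big\>\,\d\theta.
\end{gather*}
Thus $|R|\le[\varphi]\,(|v|+|\zeta|^2)\min\{2,|v|+|\zeta|\}$. Take $x=X$, $v=hb_t(X)$ and $\zeta=\sqrt h\,\sigma_t(X)\xi$. The terms preceding $R$ have total expectation $\int(\varphi+h\L_t\varphi)\,\d\mu_t$, while
$$\E|R|\le[\varphi]\,h\;\E\Big[\big(|b_t(X)|+|\sigma_t(X)\xi|^2\big)\min\big\{2,\,h|b_t(X)|+\sqrt h\,|\sigma_t(X)\xi|\big\}\Big].$$
Since $\Lambda_t<\infty$, the last expectation tends to $0$ by dominated convergence. Together with \eqref{first-order}, this proves (2).
\end{proof}

Finally we need the maximal function bound on difference quotients that underlies \cite{CDL,Seis,LiLuo}. The pointwise inequality behind it is classical (see \cite{BH}), and we include its proof. For a function $g$ on $\R^d$, let $Q_g(x,y)=|g(x)-g(y)|/|x-y|$ if $x\ne y$, and $Q_g(x,x)=0$. From now on $C_{d,p}$ may change from line to line.

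\begin{lemma}\label{lem-max}
Let $p,q$ be as in Theorem \ref{main}, $k\in\{1,2\}$ and $g\in W^{1,kp}(\R^d,\R^n)$. If the random vectors $X^1,X^2$ have densities $u^1,u^2\in L^q(\R^d)$, then, whatever their joint law,
$$\E\big[Q_g(X^1,X^2)^k\big]\le C_{d,p}\big(\|u^1\|_{L^q}+\|u^2\|_{L^q}\big)\|\nabla g\|^k_{L^{kp}}.$$
\end{lemma}

\begin{proof}
Mollifications of $g$ converge to $g$ a.e.\ and do not increase $\|\nabla g\|_{L^{kp}}$, so by Fatou's lemma we may assume that $g$ is smooth. Let $G(x)=\sup_{r>0}\fint_{B(x,r)}\|\nabla g\|$, where $\fint$ denotes the average. Integration along segments gives
$$\fint_{B(x,r)}|g(z)-g(x)|\,\d z\le r\int_0^1\!\fint_{B(x,\theta r)}\|\nabla g(z)\|\,\d z\,\d\theta\le rG(x).$$
Take $r=|x-y|$, and average $|g(x)-g(y)|\le|g(z)-g(x)|+|g(z)-g(y)|$ over $z\in B(x,r)$. Since $B(x,r)\subset B(y,2r)$, we get $Q_g(x,y)\le G(x)+2^{d+1}G(y)$. By H\"older's inequality, $\E[G(X^i)^k]\le\|G\|^k_{L^{kp}}\|u^i\|_{L^q}$. We conclude with the Hardy--Littlewood inequality $\|G\|_{L^s}\le C_{d,s}\|\nabla g\|_{L^s}$, valid for $1<s\le\infty$ \cite[Chapter I, Theorem 1]{Stein}.
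\end{proof}

\section{Proofs of results in Section 2}

\subsection{Proof of Theorem \ref{main}}

We may assume that $\D(\mu^1_0,\mu^2_0)<\infty$. Fix $\eps\in(0,\delta/2]$ and a smooth even probability density $\chi$ supported in $B(0,\eps)$. By Lemma \ref{lem-dual},
\begin{equation}\label{F}
F(t):=\D(\mu^1_t\ast\chi,\mu^2_t\ast\chi)=\sup_{(f^1,f^2)\in\Phi}\ \sum_{i=1}^2\int_{\R^d}f^i\ast\chi\,\d\mu^i_t.
\end{equation}

\emph{Step 1.} We show that $F$ is absolutely continuous and close to $\D(\mu^1_t,\mu^2_t)$. Every bounded $\frac1\delta$-Lipschitz function $f$ satisfies $|f\ast\chi-f|\le\eps/\delta$. It also satisfies $[f\ast\chi]\le A$, with $A$ depending only on $\chi$ and $\delta$, because $\nabla^k(f\ast\chi)=\nabla f\ast\nabla^{k-1}\chi$. The first bound, with \eqref{F} and Lemma \ref{lem-dual}, yields
\begin{equation}\label{close}
F(t)-\frac{2\eps}\delta\le\D(\mu^1_t,\mu^2_t)\le F(t)+\frac{2\eps}\delta,\qquad t\in[0,T].
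\end{equation}
In particular $F(0)<\infty$. The second bound, with \eqref{F} and Lemma \ref{lem-Euler}(1), yields
$$F(t)\le F(s)+A\,\Big|\int_s^t(\Lambda^1_r+\Lambda^2_r)\,\d r\Big|,\qquad s,t\in[0,T],$$
where $\Lambda^i$ is the function \eqref{integrability} for the $i$-th equation. Hence $F$ is finite and absolutely continuous.

\medskip
\emph{Step 2.} We bound $F'$ by coupling one Euler step. Fix $t\in(0,T)$ such that $F'(t)$ exists, Lemma \ref{lem-Euler}(2) holds for both solutions, and $u^i_t\in L^q$, $b^i_t\in W^{1,p}$, $\sigma^i_t\in W^{1,2p}$. Almost every $t$ has these properties.

Let $(Y^1,Y^2)$ be an optimal coupling of $\mu^1_t\ast\chi$ and $\mu^2_t\ast\chi$. Given $(Y^1,Y^2)$, draw $X^1$ and $X^2$ independently, with laws
\begin{equation}\label{posterior}
\frac{\chi(Y^i-x)\,u^i_t(x)}{(u^i_t\ast\chi)(Y^i)}\,\d x,\qquad i=1,2;
\end{equation}
the denominators are a.s.\ positive. Then $(X^i,Y^i)$ has density $u^i_t(x)\chi(y-x)$. In other words, $X^i$ has law $\mu^i_t$, and $Y^i-X^i$ has density $\chi$ and is independent of $X^i$. Let $\xi$ be a standard Gaussian vector in $\R^m$, independent of $(X^1,X^2,Y^1,Y^2)$, and set
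$$\Delta^i=hb^i_t(X^i)+\sqrt h\,\sigma^i_t(X^i)\xi.$$
Since $Y^i-X^i$ is independent of $(X^i,\xi)$, Lemma \ref{lem-Euler}(2) gives
$$\int_{\R^d}f^i\ast\chi\,\d\mu^i_{t+h}=\E(f^i\ast\chi)(X^i+\Delta^i)+o(h)=\E f^i(Y^i+\Delta^i)+o(h),$$
uniformly in $(f^1,f^2)\in\Phi$. Sum over $i$, use \eqref{constraint}, and take the supremum over $\Phi$. With the notation
$$Z=Y^1-Y^2,\qquad\beta=b^1_t(X^1)-b^2_t(X^2),\qquad S=\sigma^1_t(X^1)-\sigma^2_t(X^2),$$
the result is
\begin{equation}\label{one-step}
F(t+h)\le\E\,c\big(Z+h\beta+\sqrt h\,S\xi\big)+o(h).
\end{equation}
Let $w=(\delta^2+|Z|^2)^{1/2}$, and let $\E_\xi$ denote the expectation over $\xi$ alone. Then
\begin{align*}
\delta^2+\E_\xi\big|Z+h\beta+\sqrt h\,S\xi\big|^2&=\delta^2+|Z+h\beta|^2+h\|S\|^2\\
&\le(w+h|\beta|)^2+h\|S\|^2\le w^2\Big(1+\frac{h|\beta|}w\Big)^2\Big(1+\frac{h\|S\|^2}{w^2}\Big).
\end{align*}
Divide by $\delta^2$ and take logarithms. By Jensen's inequality and $\log(1+s)\le s$,
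$$\E_\xi\,c\big(Z+h\beta+\sqrt h\,S\xi\big)\le c(Z)+h\Big(\frac{2|\beta|}w+\frac{\|S\|^2}{w^2}\Big).$$
As $\E\,c(Z)=F(t)$, inserting this into \eqref{one-step} and letting $h\downarrow0$ gives
\begin{equation}\label{derivative}
F'(t)\le\E\Big[\frac{2|\beta|}w+\frac{\|S\|^2}{w^2}\Big].
\end{equation}

\emph{Step 3.} We split the right-hand side of \eqref{derivative} as in \cite{LiLuo}. We have $w\ge\delta$, and $|X^1-X^2|\le|Z|+2\eps\le2w$ by the choice of $\eps$. Adding and subtracting $b^1_t(X^2)$ and $\sigma^1_t(X^2)$, we find
\begin{align*}
\frac{2|\beta|}w&\le\frac2\delta\,|b^1_t-b^2_t|(X^2)+4\,Q_{b^1_t}(X^1,X^2),\\
\frac{\|S\|^2}{w^2}&\le\frac2{\delta^2}\,\|\sigma^1_t-\sigma^2_t\|^2(X^2)+8\,Q_{\sigma^1_t}(X^1,X^2)^2.
\end{align*}
Take expectations, applying H\"older's inequality to the first term in each line and Lemma \ref{lem-max} to the second. Thus, for a.e.\ $t$,
\begin{align*}
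F'(t)&\le2\|u^2_t\|_{L^q}\Big(\frac1\delta\|b^1_t-b^2_t\|_{L^p}+\frac1{\delta^2}\|\sigma^1_t-\sigma^2_t\|^2_{L^{2p}}\Big)\\
&\quad+C_{d,p}\big(\|u^1_t\|_{L^q}+\|u^2_t\|_{L^q}\big)\big(\|\nabla b^1_t\|_{L^p}+\|\nabla\sigma^1_t\|^2_{L^{2p}}\big).
\end{align*}
This bound involves neither $\eps$ nor the coupling, so the couplings need not be chosen measurably in $t$. Since $F$ is absolutely continuous, we may integrate it in time. Using \eqref{close} at both endpoints and letting $\eps\downarrow0$, we obtain \eqref{estimate} for every $t\in[0,T]$. \qed

\subsection{Proof of Corollary \ref{unique}}

Let $\mu^1,\mu^2$ be the two solutions and fix $t$. Theorem \ref{main} gives $\D(\mu^1_t,\mu^2_t)\le C$ with $C$ independent of $\delta$. By Markov's inequality, an optimal coupling gives mass at most $C/\log(1+1/\delta)$ to the set $\{|x-y|>\sqrt\delta\}$. Hence, for every $1$-Lipschitz $f$ with $|f|\le1$,
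$$\Big|\int_{\R^d}f\,\d\mu^1_t-\int_{\R^d}f\,\d\mu^2_t\Big|\le\sqrt\delta+\frac{2C}{\log(1+1/\delta)}.$$
Letting $\delta\downarrow0$ shows that $\mu^1_t=\mu^2_t$. \qed

\begin{thebibliography}{99}\small

\bibitem{ACJ} A. Alfonsi, J. Corbetta and B. Jourdain, Evolution of the Wasserstein distance between the marginals of two Markov processes. \emph{Bernoulli} 24 (2018), 2461--2498.

\bibitem{AJK} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa, Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme. \emph{Electron. J. Probab.} 20 (2015), no. 70.

\bibitem{Ambrosio} L. Ambrosio, Transport equation and Cauchy problem for BV vector fields. \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{BH} B. Bojarski and P. Haj{\l}asz, Pointwise inequalities for Sobolev functions and some applications. \emph{Studia Math.} 106 (1993), 77--92.

\bibitem{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

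\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector Measures}. Mathematical Surveys 15, Amer. Math. Soc., 1977.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Figalli} A. Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254 (2008), 109--153.

\bibitem{FP} N. Fournier and B. Perthame, Transport distances for PDEs: the coupling method. \emph{EMS Surv. Math. Sci.} 7 (2020), 1--31.

\bibitem{GG} Z. Goldfeld and K. Greenewald, Gaussian-smoothed optimal transport: metric structure and statistical efficiency. \emph{Proceedings of AISTATS 2020}, PMLR 108.

\bibitem{LBL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients. \emph{Comm. Partial Differential Equations} 33 (2008), 1272--1317.

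\bibitem{LiLuo} H. Li and D. Luo, Quantitative stability estimates for Fokker--Planck equations. \emph{J. Math. Pures Appl.} 122 (2019), 125--163; arXiv:1701.00566.

\bibitem{LiMu} H. Li and L. Mu, Well-posedness and quantitative stability for degenerate Fokker--Planck equations with rough coefficients. Preprint (2026), arXiv:2611.01894.

\bibitem{Morange} M. Morange, Quantitative sensitivity analysis for Fokker--Planck equation with respect to the Wasserstein distance. Preprint (2026), arXiv:2602.03174.

\bibitem{NPS} L. Natile, M. A. Peletier and G. Savar\'e, Contraction of general transportation costs along solutions to Fokker--Planck equations with monotone drifts. \emph{J. Math. Pures Appl.} 95 (2011), 18--35.

\bibitem{NSS} V. Navarro-Fern\'andez, A. Schlichting and C. Seis, Optimal stability estimates and a new uniqueness result for advection-diffusion equations. \emph{Pure Appl. Anal.} 4 (2022), 571--596.

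\bibitem{RZ} M. R\"ockner and X. Zhang, Weak uniqueness of Fokker--Planck equations with degenerate and bounded coefficients. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 435--438.

\bibitem{Seis} C. Seis, A quantitative theory for the continuity equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1837--1850.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Trevisan} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21 (2016), no. 22.

\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}. Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

\end{thebibliography}
\end{document}
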